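\documentclass[a4paper,11pt]{amsart}
\usepackage[body=16cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the rough transport equation]{A short proof of well-posedness for the rough transport equation with an irregular drift}
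\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Catellier's existence and uniqueness theorem for bounded solutions of
\[ \partial_t u+b\cdot\nabla u+\dot X\cdot\nabla u=0, \]
where $X$ is a fractional Brownian motion and $b$ is an irregular drift. Duality and Gronwall's lemma reduce uniqueness to a bound on the derivative of the flow of the mollified drift. This bound follows from an estimate on a conditional mean by halving time intervals. The proof needs no Girsanov transform, no stochastic sewing lemma and no Young or rough differential equation. The divergence of $b$ is only assumed to be bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns bounded solutions on $[0,T]\times\RR^d$ of the Cauchy problem
\begin{equation}\label{eq:RTE}
\partial_t u+b\cdot\nabla u+\dot X\cdot\nabla u=0,\qquad u|_{t=0}=u_0 .
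\end{equation}
The path $X$ is H\"older continuous and starts at $0$. The drift $b$ has bounded divergence but need not be Lipschitz.

Without noise, the theory of DiPerna and Lions \cite{DL} gives uniqueness for Sobolev drifts. Flandoli, Gubinelli and Priola \cite{FGP} discovered that H\"older drifts are allowed when $X$ is a Brownian motion. In the Brownian case, Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} used duality to obtain uniqueness for each fixed realization of the noise.

Catellier \cite{Ca} treated the fractional Brownian motion (fBm). His proof starts from the flow estimates of Catellier and Gubinelli \cite{CG}, which rest on nonlinear Young integration and, for H\"older drifts, on Girsanov's theorem. It then builds strong controlled solutions of the dual rough continuity equation and estimates their gradients.

Two later works are close to ours. Galeati and Gubinelli \cite{GGu} translate the unknown by $X$ and study the resulting equation by Young integration. Galeati and Gerencs\'er \cite[Theorem 1.4 and Section 10]{GGe} construct the flow without Girsanov's theorem, by combining stochastic sewing, exponential moments and linear Young equations. They deduce uniqueness for the transport equation in a Sobolev class and, through Ambrosio's superposition principle, for the continuity equation in $L^p$.

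Our purpose is to prove Catellier's theorem without this machinery. Write $u_t(\varphi)=\int u_t(x)\varphi(x)\dd x$, and let $\bX$ be a geometric rough path over $X$. The weak form of \eqref{eq:RTE} is
\begin{equation}\label{eq:weak}
u_t(\varphi)=u_0(\varphi)+\int_0^t u_r(\dv(b_r\varphi))\dd r+\int_0^t u_r(\nabla\varphi)\cdot\mathrm{d}\bX_r .
\end{equation}
The following notion of solution comes from \cite[Definitions 3.3 and 3.7, Remark 3.4]{Ca}. Its vocabulary is recalled in Section \ref{sec:prelim}.

\begin{definition}\label{def:WCS}
A function $u\in L^\infty([0,T]\times\RR^d)$ is a \emph{weak controlled solution} of \eqref{eq:RTE} if, for every $\varphi\in C_c^\infty(\RR^d)$, the path $u(\varphi)$ is controlled by $X$ with derivative $u(\nabla\varphi)$ and \eqref{eq:weak} holds for all $t$. When the data are random, a \emph{stochastic weak controlled solution} is a function $u\in L^\infty(\Omega\times[0,T]\times\RR^d)$ such that $u(\omega)$ is a weak controlled solution for almost every $\omega$. No adaptedness is required.
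\end{definition}

\begin{theorem}\label{thm:main}
Let $X$ be a $d$-dimensional fBm of Hurst parameter $H\in(1/3,1)$, lifted to a geometric rough path of order $\gamma\in(1/3,H)$. Let $u_0\in L^\infty(\Omega\times\RR^d)$.
\begin{enumerate}
\item \emph{(Theorem \ref{thm:existence})} If $b$, which may be random and depend on time, almost surely has linear growth and bounded divergence, then a stochastic weak controlled solution exists.
\item \emph{(Theorem \ref{thm:fourier})} Let $\alpha>\max(-3/2,-1/(2H))$. If $b$ is random and independent of time, and almost surely $b\in\cF L^{\alpha+3/2}$ and $\dv b\in L^\infty$, then the solution is unique.
\item \emph{(Theorem \ref{thm:holder})} Let $\alpha>\max(-1,-1/(2H))$. If $b\in\cC_b^{\alpha+1}(\RR^d)$ is deterministic and $\dv b\in L^\infty$, then the solution is unique.
\end{enumerate}
In \emph{(2)} and \emph{(3)}, uniqueness holds for each $\omega$ outside a null set that does not depend on $u_0$.
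\end{theorem}

This contains \cite[Theorem 1.2]{Ca}, where $\dv b$ is required to be as regular as $b$ in (2) and (3), and $u_0$ is deterministic in (3). Item (2) is printed there with the Fourier exponent $\alpha$. The result it quotes, \cite[Corollary 4.7]{Ca}, has the exponent $\alpha+3/2$, and that is the statement we prove.

After a translation by $X$, which removes the rough integral, two observations shorten the proof. First, we test the solution against the backward \emph{transport} equation for a mollified drift, in place of the continuity equation. The divergence then produces only a Gronwall term, and no Jacobian determinant has to be differentiated. Second, the linear equation $\dot Y=AY$ can be controlled in $L^2(\Omega)$ from the \emph{conditional means} of $\int_s^tA_r\dd r$ alone, by an induction on the length of the interval (Lemma \ref{lem:linear}). This one lemma serves for both (2) and (3), and it makes exponential moments of $\int A$ unnecessary. No flow is constructed for $b$ itself.

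Several ingredients are borrowed. The translation is used in \cite{GGu,GGe}, and the duality method is that of \cite{DL,BFGM,Ca}. The flow bounds that we reprove are known \cite{CG,GGe}, and Appendix \ref{app} follows the idea of \cite{CG}. For deterministic $A$, the induction in Lemma \ref{lem:linear} is the familiar argument of Davie \cite{Da} and of the multiplicative sewing lemma \cite{FPM}. Its random version draws on the orthogonality behind L\^e's stochastic sewing lemma \cite{Le} and on the conditional norms of \cite{FHL}. Butkovsky, L\^e and Matsuda \cite{BLM} also estimate a linearized equation directly in moments, in a more singular regime, using a rough path lift and a John--Nirenberg inequality. Replacing the drift part of a characteristic by its conditional expectation, as in Lemma \ref{lem:mean}, is a device of \cite{Ge,GGe}. No result of these papers is used. Apart from textbook facts, we quote only the estimate \eqref{eq:integral} that defines the rough integral and the Mandelbrot--Van Ness representation.

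Section \ref{sec:prelim} fixes the notation. Section \ref{sec:existence} removes the rough integral and proves existence, and Section \ref{sec:uniqueness} proves uniqueness. The irregularity of fBm paths, needed only for (2), is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}

Vectors and matrices carry the Euclidean norm, so that $|PQ|\le|P||Q|$. We write $X_{s,t}=X_t-X_s$, and $f\lesssim g$ when $f\le Cg$ for a constant $C$. Test functions are elements of $C_c^\infty(\RR^d)$. We fix a nonnegative test function $k$ of integral one and put $k_n(x)=n^dk(nx)$.

For $0<\beta<1$, the space $\cC_b^\beta$ consists of the bounded $\beta$-H\"older functions. The spaces with $\beta\ge1$ are contained in all of these. The Fourier--Lebesgue space $\cF L^\beta$ is defined by the norm
\[ \|f\|_{\cF L^\beta}=\int_{\RR^d}|\hat f(\xi)|(1+|\xi|)^\beta\dd\xi . \]
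For $\beta\ge0$ its elements are bounded and uniformly continuous.

A measurable vector field $b$ on $[0,T]\times\RR^d$ is \emph{admissible} if $|b_t(x)|\lesssim1+|x|$ and $\dv b\in L^\infty([0,T]\times\RR^d)$. For test functions supported in a fixed ball we then have
\begin{equation}\label{eq:drift}
\|\dv(b_t\varphi)\|_{L^1}=\|b_t\cdot\nabla\varphi+\varphi\dv b_t\|_{L^1}\lesssim\|\varphi\|_{C^1}.
\end{equation}

Suppose that $u\in L^\infty([0,T]\times\RR^d)$ and that each $t\mapsto u_t(\varphi)$ agrees almost everywhere with a continuous function. These continuous functions are linear in $\varphi$ and bounded by $\|u\|_\infty\|\varphi\|_{L^1}$. They therefore define a weak-$*$ continuous version $t\mapsto u_t\in L^\infty(\RR^d)$. We always use this version of a solution.

\subsection{Controlled rough paths}

Let $1/3<\gamma\le1/2$. A rough path $\bX=(X,\XX)$ of order $\gamma$ satisfies $|X_{s,t}|\lesssim|t-s|^\gamma$, $|\XX_{s,t}|\lesssim|t-s|^{2\gamma}$ and $\XX_{s,t}=\XX_{s,a}+\XX_{a,t}+X_{s,a}\otimes X_{a,t}$. If it is geometric, the symmetric part of $\XX_{s,t}$ is $\frac12X_{s,t}\otimes X_{s,t}$. This is the only consequence of being geometric that we use.

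A path $y$ is \emph{controlled} by $X$ with derivative $y'$ if $y'$ is $\gamma$-H\"older and $y_{s,t}=y'_sX_{s,t}+O(|t-s|^{2\gamma})$. For such a path with values in $\RR^d$, the rough integral of Gubinelli \cite{Gu} is additive and satisfies
\begin{equation}\label{eq:integral}
\int_s^ty_r\cdot\mathrm{d}\bX_r=y_s\cdot X_{s,t}+\sum_{i,j}(y_s')^{ij}\XX_{s,t}^{ji}+O(|t-s|^{3\gamma}).
\end{equation}
Since $3\gamma>1$, a function whose increments are $O(|t-s|^{3\gamma})$ is constant.

A rough path of order $\gamma>1/2$ is regarded as one of order $1/2$. In that case the integral in \eqref{eq:weak} is the Young integral, as in \cite{Ca}.

\subsection{Irregular paths and fractional Brownian motion}

\begin{definition}[\cite{CG}]
A continuous path $X$ is \emph{$\rho$-irregular} if there are $\nu\in(1/2,1)$ and $C$ such that
\[ \Big|\int_s^te^{i\xi\cdot X_r}\dd r\Big|\le C(t-s)^\nu(1+|\xi|)^{-\rho}\qquad\text{for all }0\le s\le t\le T,\ \xi\in\RR^d. \]
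\end{definition}

\begin{theorem}[\cite{CG}]\label{thm:irregular}
An fBm of Hurst parameter $H\in(0,1)$ is almost surely $\rho$-irregular for every $\rho<1/(2H)$.
\end{theorem}

A proof is given in Appendix \ref{app}. All our probabilistic estimates depend only on the law of the fBm. We may therefore prove them in the representation of Mandelbrot and Van Ness \cite{MVN},
\[ X_t=c_H\int_{-\infty}^t\big((t-q)_+^{H-1/2}-(-q)_+^{H-1/2}\big)\dd W_q , \]
where $W$ is a two-sided Brownian motion. Let $\cF_a$ be the completed $\sigma$-field of the increments of $W$ before time $a$, and let $\EE_a=\EE[\,\cdot\mid\cF_a]$. For $0\le a\le r$ we have $X_r-\EE_aX_r=c_H\int_a^r(r-q)^{H-1/2}\dd W_q$. Hence, for some $\sigma_H>0$,
\begin{equation}\label{eq:LND}
X_r-\EE_aX_r\ \text{ is independent of $\cF_a$ and has law }\ \mathcal N\big(0,\sigma_H^2(r-a)^{2H}I\big).
\end{equation}

\section{The rough transport equation: existence}\label{sec:existence}

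We move to the frame that follows the noise, by setting
\[ v_t(x)=u_t(x+X_t),\qquad c_t(x)=b_t(x+X_t). \]
The field $c$ is admissible whenever $b$ is. A \emph{weak solution} of
\begin{equation}\label{eq:TE}
\partial_tv+c\cdot\nabla v=0,\qquad v_0=u_0,
\end{equation}
is a bounded function $v$ such that $v_t(\varphi)=u_0(\varphi)+\int_0^tv_r(\dv(c_r\varphi))\dd r$ for all $t$ and all test functions $\varphi$. This notion makes sense for any continuous $X$. The two results of this section are the following.

\begin{proposition}\label{prop:shift}
Let $b$ be admissible and let $\bX$ be a geometric rough path of order $\gamma\in(1/3,1/2]$. Then $u$ is a weak controlled solution of \eqref{eq:RTE} if and only if $v$ is a weak solution of \eqref{eq:TE}.
\end{proposition}

\begin{theorem}\label{thm:existence}
Let $\bX$ be a random geometric rough path of order $\gamma\in(1/3,1/2]$, let $b$ be a jointly measurable random field that is almost surely admissible, and let $u_0\in L^\infty(\Omega\times\RR^d)$. Then \eqref{eq:RTE} has a stochastic weak controlled solution.
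\end{theorem}

\subsection{Removing the rough integral}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Under either hypothesis, $u$ and $v$ are weak-$*$ continuous and equal $u_0$ at time $0$. For $s\le t$ put
\[ R_{s,t}(\varphi)=u_t(\varphi)-u_s\big(\varphi(\cdot+X_{s,t})\big)-\int_s^tu_r(\dv(b_r\varphi))\dd r . \]
We show that both hypotheses are equivalent to
\begin{equation}\label{eq:R}
R_{s,t}(\varphi)=O(|t-s|^{3\gamma})\qquad\text{for each test function }\varphi.
\end{equation}

\emph{The rough equation.} Since $\nabla^2\varphi$ is symmetric and $\bX$ is geometric, Taylor's formula gives
\begin{equation}\label{eq:taylor}
u_s\big(\varphi(\cdot+X_{s,t})\big)=u_s(\varphi)+u_s(\nabla\varphi)\cdot X_{s,t}+\sum_{i,j}u_s(\partial_i\partial_j\varphi)\XX^{ji}_{s,t}+O(|t-s|^{3\gamma}).
\end{equation}
If $u$ is a weak controlled solution, \eqref{eq:R} follows by comparing \eqref{eq:taylor} with \eqref{eq:integral}. Conversely, \eqref{eq:R}, \eqref{eq:taylor} and \eqref{eq:drift} give
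\[ u_t(\varphi)-u_s(\varphi)=u_s(\nabla\varphi)\cdot X_{s,t}+O(|t-s|^{2\gamma}) \]
for every $\varphi$. Thus every $u(\varphi)$ is $\gamma$-H\"older, and so it is controlled with derivative $u(\nabla\varphi)$. By \eqref{eq:integral} and \eqref{eq:taylor}, the difference of the two sides of \eqref{eq:weak} has increments $O(|t-s|^{3\gamma})$. It therefore vanishes.

\emph{The translated equation.} Put $\varphi_t=\varphi(\cdot-X_t)$. Then $v_t(\varphi)=u_t(\varphi_t)$ and $\varphi_t(\cdot+X_{s,t})=\varphi_s$, so
\begin{equation}\label{eq:compare}
v_t(\varphi)-v_s(\varphi)-\int_s^tv_r(\dv(c_r\varphi))\dd r=R_{s,t}(\varphi_t)+\int_s^tu_r\big(\dv(b_r(\varphi_t-\varphi_r))\big)\dd r .
\end{equation}
By \eqref{eq:drift}, the last integral is $O(\|\varphi\|_{C^2}|t-s|^{1+\gamma})$, uniformly over $\varphi$ supported in a fixed ball. Note that $1+\gamma\ge3\gamma$. If $v$ is a weak solution, the left side vanishes, and applying \eqref{eq:compare} to $\varphi(\cdot+X_t)$ yields \eqref{eq:R}.

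Conversely, assume \eqref{eq:R}. The linear forms $|t-s|^{-3\gamma}R_{s,t}$ are continuous and pointwise bounded on the Fr\'echet space of test functions supported in a given closed ball. By the Banach--Steinhaus theorem they are uniformly bounded on the bounded set $\{\varphi_r:r\le T\}$. So the left side of \eqref{eq:compare} is $O(|t-s|^{3\gamma})$. It is additive in $(s,t)$, hence zero.
\end{proof}

\subsection{Measurable solutions}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Proposition \ref{prop:shift}, it is enough to find $v\in L^\infty(\Omega\times[0,T]\times\RR^d)$ that solves \eqref{eq:TE} almost surely. The field $c^n_t=k_n*c_t$ is smooth in space and has linear growth. Let $\Theta^n$ be its flow and $v^n_t=u_0\circ(\Theta^n_{0,t})^{-1}$. Then $v^n$ is jointly measurable and bounded by $\|u_0\|_\infty$. By a change of variables and Liouville's formula, it is a weak solution for the field $c^n$.

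For almost every $\omega$, both $c^n\to c$ and $\dv c^n\to\dv c$ in $L^1_{\mathrm{loc}}([0,T]\times\RR^d)$. Hence, for every $t$ and $\varphi$,
\begin{equation}\label{eq:defect}
v^n_t(\varphi)-u_0(\varphi)-\int_0^tv^n_r(\dv(c_r\varphi))\dd r\longrightarrow0 .
\end{equation}
The sequence $(v^n)$ is bounded in the Hilbert space $L^2(\PP\otimes\mathrm{d}t\otimes e^{-|x|}\mathrm{d}x)$. By Mazur's lemma, there are convex combinations $w^n$ of $\{v^m:m\ge n\}$ that converge almost everywhere to some $v$, with $|v|\le\|u_0\|_\infty$. The left side of \eqref{eq:defect} is affine in $v^n$, so \eqref{eq:defect} also holds for $w^n$. By Fubini's theorem and dominated convergence, for almost every $\omega$ the weak form of \eqref{eq:TE} holds for almost every $t$ and all $\varphi$. The weak-$*$ continuous version of $v(\omega)$ then satisfies it for all $t$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

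By Proposition \ref{prop:shift} and linearity, we have to show that a weak solution $v$ of \eqref{eq:TE} with $v_0=0$ vanishes. Formally, if $\psi$ solves the same transport equation, then $\partial_s\,v_s(\psi_s)=v_s(\psi_s\dv c_s)$. The right side involves no derivative of $\psi$, and Gronwall's lemma can absorb it. We carry this out with a mollified drift.

Throughout this section $X$ is continuous, $b$ is independent of time, bounded and uniformly continuous, and $\dv b\in L^\infty$. Put $b^n=k_n*b$, and let $\Theta^n_{s,t}$ be the flow of $c^n_t=b^n(\cdot+X_t)$:
\[ \Theta^n_{s,t}(x)=x+\int_s^tb^n\big(\Theta^n_{s,r}(x)+X_r\big)\dd r . \]

\subsection{The duality lemma}

\begin{lemma}\label{lem:duality}
Let $J_n(t)=\int_0^t\int_{\RR^d}|D\Theta^n_{s,t}(x)|\,e^{-|x|}\dd x\dd s$. If $\liminf_nJ_n(t)<\infty$ for almost every $t$, then \eqref{eq:TE} has at most one weak solution for each $u_0\in L^\infty(\RR^d)$.
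\end{lemma}

\begin{proof}
Let $v$ be a weak solution with $v_0=0$, and put $m(t)=\int|v_t(x)|e^{-|x|}\dd x$. Fix $t$ with $\liminf_nJ_n(t)<\infty$, and a test function $\varphi$ with $|\varphi(x)|\le e^{-|x|}$. The function $\psi_s=\varphi\circ\Theta^n_{s,t}$ is smooth in $x$, and it is $C^1$ with compact support in $[0,t]\times\RR^d$. It satisfies $\partial_s\psi+c^n\cdot\nabla\psi=0$ and $\psi_t=\varphi$.

Sum the identity $v_{s'}(\psi_{s'})-v_s(\psi_s)=(v_{s'}-v_s)(\psi_s)+v_{s'}(\psi_{s'}-\psi_s)$ over a partition of $[0,t]$, and let the mesh tend to zero. This gives
\[ v_t(\varphi)=\int_0^tv_s\big(\dv(c_s\psi_s)+\partial_s\psi_s\big)\dd s=\int_0^tv_s\big(\psi_s\dv c_s+(c_s-c^n_s)\cdot\nabla\psi_s\big)\dd s . \]
Since $|\Theta^n_{s,t}(x)-x|\le T\|b\|_\infty$, we have
\[ |\psi_s(x)|\le e^{T\|b\|_\infty}e^{-|x|},\qquad|\nabla\psi_s(x)|\le C_\varphi\,e^{-|x|}\,|D\Theta^n_{s,t}(x)|, \]
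with $C_\varphi$ independent of $n$. Therefore
\[ |v_t(\varphi)|\le e^{T\|b\|_\infty}\|\dv b\|_\infty\int_0^tm(s)\dd s+C_\varphi\|v\|_\infty\|b-b^n\|_\infty J_n(t). \]
The last term tends to zero along a subsequence. Taking then the supremum over $\varphi$, we obtain $m(t)\lesssim\int_0^tm(s)\dd s$ for almost every $t$. Gronwall's lemma gives $v=0$.
\end{proof}

\subsection{Linear equations with an oscillating coefficient}

For fixed $t_0$ and $x$, write
\begin{equation}\label{eq:A}
\theta_r=\Theta^n_{t_0,r}(x),\qquad A_r=Db^n(\theta_r+X_r),\qquad t_0\le r\le T .
\end{equation}
Then $Y_t=D\Theta^n_{t_0,t}(x)$ solves $\dot Y=AY$. The coefficient $A$ is bounded, but not uniformly in $n$. The next lemma gives an estimate in which the size of $A$ does not appear.

\begin{lemma}\label{lem:linear}
On a filtered probability space, let $(A_r)_{t_0\le r\le T}$ be a continuous adapted process of $d\times d$ matrices, bounded by a deterministic constant. Let $Y_{s,t}$ solve $\partial_tY_{s,t}=A_tY_{s,t}$ with $Y_{s,s}=I$. Suppose that, for some $K>0$ and $\nu\in(1/2,1)$,
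\begin{equation}\label{eq:hyp}
\Big|\EE_s\int_s^tA_r\dd r\Big|\le K(t-s)^\nu\quad\text{a.s.,}\qquad t_0\le s\le t\le T.
\end{equation}
Then $\EE|Y_{s,t}|^2\le C$, where $C$ depends only on $K$, $\nu$, $T$ and $d$.
\end{lemma}

\begin{proof}
For a random matrix $Z$, let $[Z]_s$ be the essential supremum of $(\EE_s|Z|^2)^{1/2}$. This is a norm. For $s\le a$, the tower property gives
\begin{equation}\label{eq:norm}
[Z]_s\le[Z]_a,\qquad[ZZ']_s\le[Z]_a[Z']_s\quad\text{if $Z'$ is $\cF_a$-measurable.}
\end{equation}
Define
\[ F_{s,t}=\int_s^tA_r\dd r,\qquad G_{s,t}=Y_{s,t}-I-F_{s,t}, \]
and let $f(h)$ and $g(h)$ be the suprema of $[F_{s,t}]_s$ and $[G_{s,t}]_s$ over $0\le t-s\le h$.

Let $t-s\le2h$ and let $a$ be the midpoint of $[s,t]$. From $F_{s,t}=F_{s,a}+F_{a,t}$ and $Y_{s,t}=Y_{a,t}Y_{s,a}$ we get
\begin{align*}
\EE_s|F_{s,t}|^2&=\EE_s|F_{s,a}|^2+\EE_s|F_{a,t}|^2+2\EE_s\langle F_{s,a},\EE_aF_{a,t}\rangle,\\
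G_{s,t}&=G_{s,a}+G_{a,t}+(F_{a,t}+G_{a,t})(F_{s,a}+G_{s,a}).
\end{align*}
By \eqref{eq:hyp} and \eqref{eq:norm}, it follows that
\begin{equation}\label{eq:doubling}
f(2h)^2\le2f(h)^2+2Kh^\nu f(h),\qquad g(2h)\le2g(h)+\big(f(h)+g(h)\big)^2 .
\end{equation}

Put $\eta=4^\nu-2\in(0,2)$ and $L=2K/\eta$, and define $h_0$ by $4Lh_0^\nu=\eta$. We claim that, for $h=2^{-j}h_0$ with $j\ge0$,
\begin{equation}\label{eq:claim}
f(h)\le Lh^\nu,\qquad g(h)\le\frac4\eta L^2h^{2\nu}.
\end{equation}
As $A$ is bounded, $f(h)=O(h)$ and $g(h)=O(h^2)$, so \eqref{eq:claim} holds for large $j$. If it holds for some $h\le h_0$, then $g(h)\le Lh^\nu$, and \eqref{eq:doubling} gives
\[ f(2h)^2\le(2+\eta)L^2h^{2\nu}=L^2(2h)^{2\nu},\qquad g(2h)\le\Big(\frac8\eta+4\Big)L^2h^{2\nu}=\frac4\eta L^2(2h)^{2\nu}. \]
This proves the claim by descending induction on $j$.

In particular, $[Y_{s,t}-I]_s\le2Lh_0^\nu\le1$ whenever $t-s\le h_0$. Cutting a general interval into at most $\lceil T/h_0\rceil$ such pieces and using \eqref{eq:norm}, we find $[Y_{s,t}]_s\le(1+\sqrt d)^{\lceil T/h_0\rceil}$.
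\end{proof}

\subsection{Regularization by noise}

It remains to check \eqref{eq:hyp} for the process \eqref{eq:A}, uniformly in $n$, $t_0$ and $x$.

\subsubsection{Irregular paths and Fourier--Lebesgue drifts}

Here the path is fixed, and Lemma \ref{lem:linear} is used on a probability space with one point.

\begin{theorem}\label{thm:fourier}
Let $X$ be $\rho$-irregular. Let $b\in\cF L^\beta$ with $\beta\ge\max(0,3/2-\rho)$ and $\dv b\in L^\infty$. Then \eqref{eq:TE} has at most one weak solution for each $u_0\in L^\infty(\RR^d)$.
\end{theorem}

\begin{proof}
Fix $\xi\in\RR^d$, and cut $[s,t]$ into $N=\lceil1+|\xi|\rceil$ intervals $[p,q]$ of equal length. Then $|\xi|(q-p)\le T$. Put $\phi_r=\int_p^re^{i\xi\cdot X_a}\dd a$. Since $|\dot\theta|\le\|b\|_\infty$, an integration by parts gives
\[ \Big|\int_p^qe^{i\xi\cdot(\theta_r+X_r)}\dd r\Big|\le|\phi_q|+\|b\|_\infty|\xi|\int_p^q|\phi_r|\dd r\lesssim(q-p)^\nu(1+|\xi|)^{-\rho}. \]
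Summing over the $N$ intervals and using $1-\nu<1/2$, we get
\[ \Big|\int_s^te^{i\xi\cdot(\theta_r+X_r)}\dd r\Big|\lesssim N^{1-\nu}(t-s)^\nu(1+|\xi|)^{-\rho}\lesssim(t-s)^\nu(1+|\xi|)^{1/2-\rho}. \]
The Fourier transform of $Db^n$ is bounded by $|\xi||\hat b(\xi)|$. Fourier inversion thus yields
\[ \Big|\int_s^tA_r\dd r\Big|\lesssim\|b\|_{\cF L^{3/2-\rho}}(t-s)^\nu . \]
By Lemma \ref{lem:linear}, $|D\Theta^n_{t_0,t}(x)|$ is bounded uniformly in $n$, $t_0$, $t$ and $x$. Lemma \ref{lem:duality} concludes the proof.
\end{proof}

\subsubsection{Fractional Brownian motion and H\"older drifts}

\begin{theorem}\label{thm:holder}
Let $X$ be an fBm of Hurst parameter $H\in(0,1)$. Let $b\in\cC_b^\beta$ be deterministic, with $\beta>\max(0,1-1/(2H))$ and $\dv b\in L^\infty$. Then, almost surely, \eqref{eq:TE} has at most one weak solution for every $u_0\in L^\infty(\RR^d)$.
\end{theorem}

We may assume that $\beta<1$. The condition on $\beta$ then reads
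\[ \lambda:=H(1-\beta)\in(0,1/2). \]
The process \eqref{eq:A} is adapted, and its conditional means satisfy the following estimate.

\begin{lemma}\label{lem:mean}
For $t_0\le s<r\le T$ we have $|\EE_sA_r|\le C(r-s)^{-\lambda}$ almost surely. The constant depends only on $\|b\|_{\cC^\beta_b}$, $\beta$, $H$, $T$ and $d$.
\end{lemma}

\begin{proof}
Note that $\|b^n\|_{\cC_b^\beta}\le\|b\|_{\cC_b^\beta}$. Let $s\le a<r$.

\emph{Smoothing by the noise.} Let $p_\sigma$ be the density of $\mathcal N(0,\sigma^2I)$. For $j=1,2$ the function $D^jp_\sigma$ has integral zero, so
\[ |D^j(p_\sigma*b^n)(y)|\le\int|D^jp_\sigma(z)|\,|b^n(y-z)-b^n(y)|\dd z\lesssim\sigma^{\beta-j}. \]
If $y$ is $\cF_a$-measurable, \eqref{eq:LND} gives $\EE_aDb^n(y+X_r)=D(p_\sigma*b^n)(y+\EE_aX_r)$ with $\sigma=\sigma_H(r-a)^H$. Hence, for $\cF_a$-measurable $y$ and $z$,
\begin{align}
|\EE_aDb^n(y+X_r)|&\lesssim(r-a)^{-\lambda},\label{eq:smooth1}\\
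\big|\EE_a[Db^n(y+X_r)-Db^n(z+X_r)]\big|&\lesssim(r-a)^{-\lambda-H}|y-z|.\label{eq:smooth2}
\end{align}

\emph{Predicting $\theta_r$.} Let $a\le q\le r$. Since $|\theta_q-\theta_a|\lesssim q-a\lesssim(q-a)^H$, the H\"older continuity of $b^n$ and \eqref{eq:LND} give
\[ \EE_a\big|\dot\theta_q-b^n(\theta_a+\EE_aX_q)\big|\lesssim\EE_a\big(|\theta_q-\theta_a|+|X_q-\EE_aX_q|\big)^\beta\lesssim(q-a)^{\beta H}. \]
The subtracted term is $\cF_a$-measurable, so $\EE_a|\dot\theta_q-\EE_a\dot\theta_q|$ is at most twice the left side. Integrating in $q$, we obtain
\begin{equation}\label{eq:predict}
\EE_a|\theta_r-\EE_a\theta_r|\lesssim(r-a)^{1+\beta H}.
\end{equation}

\emph{Telescoping.} Put $a_j=r-2^{-j}(r-s)$ and $y_j=\EE_{a_j}\theta_r$. By \eqref{eq:predict}, $y_j\to\theta_r$ in $L^1(\Omega)$. As $Db^n$ is Lipschitz,
\[ \EE_sA_r=\EE_sDb^n(y_0+X_r)+\sum_{j\ge0}\EE_s\big[Db^n(y_{j+1}+X_r)-Db^n(y_j+X_r)\big]. \]
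The first term is $O((r-s)^{-\lambda})$ by \eqref{eq:smooth1}. In the $j$th term of the sum, condition on $\cF_{a_{j+1}}$ and apply \eqref{eq:smooth2}. Jensen's inequality gives $\EE_s|y_{j+1}-y_j|\le\EE_s|\theta_r-y_j|$. By \eqref{eq:predict}, this term is therefore bounded by a constant times
\[ (r-a_{j+1})^{-\lambda-H}(r-a_j)^{1+\beta H}\lesssim\big(2^{-j}(r-s)\big)^{1-2\lambda}. \]
Since $\lambda<1/2$, the sum is $O(1)$, and hence $O((r-s)^{-\lambda})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Integrating Lemma \ref{lem:mean} in $r$ gives \eqref{eq:hyp} with $\nu=1-\lambda\in(1/2,1)$. By Lemma \ref{lem:linear}, $\EE|D\Theta^n_{t_0,t}(x)|^2$ is bounded uniformly in $n$, $t_0$, $t$ and $x$. Fatou's lemma then yields
\[ \EE\int_0^T\liminf_nJ_n(t)\dd t<\infty . \]
So the hypothesis of Lemma \ref{lem:duality} holds almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
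Item (1) is Theorem \ref{thm:existence}, which also gives existence in (2) and (3). By Proposition \ref{prop:shift}, uniqueness may be checked on \eqref{eq:TE} for each fixed $\omega$. For (2), choose $\rho$ with $\max(0,-\alpha)<\rho<1/(2H)$. Almost every path is $\rho$-irregular by Theorem \ref{thm:irregular}, and Theorem \ref{thm:fourier} applies to $b(\omega)$ with $\beta=\alpha+3/2$. For (3), apply Theorem \ref{thm:holder} with $\beta=\alpha+1$.
\end{proof}

\appendix

\section{Irregularity of fractional Brownian paths}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:irregular}]
Write $\phi_{s,t}(\xi)=\int_s^te^{i\xi\cdot X_r}\dd r$. Fix $\xi\ne0$ and put $\tau=|\xi|^{-1/H}$. By \eqref{eq:LND},
\[ |\EE_a\phi_{a,t}(\xi)|\le\int_0^\infty e^{-\sigma_H^2|\xi|^2h^{2H}/2}\dd h\lesssim\tau . \]
If $t-s\ge\tau$, cut $[s,t]$ into $\lceil(t-s)/\tau\rceil$ equal intervals with endpoints $t_j$. The martingale
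\[ \EE_{t_j}\phi_{s,t}(\xi)=\phi_{s,t_j}(\xi)+\EE_{t_j}\phi_{t_j,t}(\xi) \]
ends at $\phi_{s,t}(\xi)$. Its initial value and its increments are bounded by a constant times $\tau$. The Azuma--Hoeffding inequality, applied to the real and imaginary parts, gives
\begin{equation}\label{eq:azuma}
\PP\big(|\phi_{s,t}(\xi)|>y\sqrt{\tau(t-s)}\big)\le Ce^{-y^2/C},\qquad y\ge1 .
\end{equation}
This also holds for $t-s<\tau$, because $|\phi_{s,t}(\xi)|\le t-s$.

For an integer $m\ge3$, put $\delta_m=m^{-1/H}$ and
\[ Q_m=\{(s,t,\xi):0\le s\le t\le T,\ m\le|\xi|\le m+1\}. \]
Choose a $\delta_m$-net in $Q_m$ whose cardinality is polynomial in $m$. Apply \eqref{eq:azuma} with $y=\log m$, and then the Borel--Cantelli lemma. Almost surely, for all large $m$,
\[ |\phi_{s,t}(\xi)|\le(\log m)\sqrt{\delta_m(t-s)}\qquad\text{at every point of the net.} \]
The map $(s,t,\xi)\mapsto\phi_{s,t}(\xi)$ is Lipschitz, with constant at most $2+T\|X\|_\infty$. So the same bound holds, up to a random factor independent of $m$, at all points of $Q_m$ with $t-s\ge\delta_m$. When $t-s<\delta_m$, or when $\xi$ stays in a bounded set, we use $|\phi_{s,t}(\xi)|\le t-s$. Altogether, almost surely,
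\[ |\phi_{s,t}(\xi)|\le C(\omega)\log(2+|\xi|)\,(1+|\xi|)^{-1/(2H)}(t-s)^{1/2}\qquad\text{for all }s\le t\text{ and }\xi . \]
Given $\rho<1/(2H)$, choose $\eps\in(0,1)$ with $(1-\eps)/(2H)>\rho$. Raise the last inequality to the power $1-\eps$ and multiply it by $|\phi_{s,t}(\xi)|^\eps\le(t-s)^\eps$. This gives $\rho$-irregularity with $\nu=(1+\eps)/2$.
\end{proof}

\end{document}
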